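\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale={0.8,0.85}]{geometry}
\usepackage{framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\V}{{\mathsf{V}}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\EAR}{\exists\forall\mathbb{R}}
\newcommand{\NP}{{\mathcal{NP}}}
\newcommand{\SP}{\Sigma_{2}^{p}}
\newcommand{\EQ}{\textsf{$\exists\mathsf{V}$-EQUILIBRIUM}}
\newcommand{\SC}{\textsf{STABLE CONFIGURATION}}

\begin{document}

\title{The Complexity of Equilibria for Rank-Dependent Valuations:\\
Two Players Reach the Second Level of the Real Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
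A player with a \emph{rank-dependent valuation} evaluates her random cost $X$ as
$\V=\int_0^\infty g(\Pr[X>t])\,dt$, for a fixed \emph{weighting function} $g$.
This model covers the distortion risk measures and the probability weighting of Prospect Theory.
A game among such players may have no equilibrium. For several risk-modeling valuations, deciding whether there is one is known to be $\NP$-hard.

We show that the problem belongs with the theory of the reals, at a level determined by the shape of $g$.
Let $g$ be strictly increasing, smooth and semialgebraic. If $g$ is convex, an equilibrium always exists.
Otherwise, the following hold already for two players and polynomially bounded integer costs:
\begin{itemize}
\item
\underline{Concave weighting:}
Deciding the existence of an equilibrium is $\ER$-complete.
\item
\underline{Weighting that is neither convex nor concave:}
The problem is complete for $\EAR$, the existential-universal theory of the reals, provided that the fourth derivative of $g$ is positive somewhere.
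This applies to the weighting function of Tversky and Kahneman.
Without the proviso, the problem is still hard for both $\ER$ and $\SP$.
\end{itemize}
The lower bounds do not need $g$ to be semialgebraic, or even computable: the constructed game itself measures the derivatives of $g$ that the reduction requires.
\end{abstract}

\section{Introduction}

\subsection{Expectation and the Weighting of Probabilities}

Expectation is linear in the probabilities, and the theory of equilibria relies on this twice.
Linearity makes the sets of best responses convex, which yields the existence of an equilibrium~\cite{N51}.
It also makes an equilibrium easy to check, since only pure deviations matter.
With two players, the equilibria with given supports are even described by linear inequalities.

Decision makers facing risk often do not treat probabilities linearly.
An insurer puts extra weight on the probabilities of large losses~\cite{W96}, and experimental subjects overweight unlikely outcomes at both extremes~\cite{P98,TK92}.
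Crawford~\cite{C90} showed that a game may have no equilibrium once linearity is dropped.
Fiat and Papadimitriou~\cite{FP10} asked how hard it is to decide whether a given game has one, when the players use a valuation $\V$; this is the problem \EQ.
Mavronicolas and Monien~\cite{MM16} proved it strongly $\NP$-hard for a family of concave valuations that includes expectation plus variance.
They raised the general question of how the properties of $\V$ govern the complexity of the problem, and they singled out the non-concave valuations as calling for new tools.

$\NP$-hardness alone does not distinguish one valuation from another, and it leaves open whether equilibria have short certificates.
This work looks for matching upper and lower bounds.

\subsection{Rank-Dependent Valuations}

We consider minimization games in which every player evaluates her random cost $X\geq 0$ as
\[
\V\;=\;\int_0^\infty g\bigl(\Pr[X>t]\bigr)\,dt .
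\]
The \emph{weighting function} $g$ is a strictly increasing bijection of $[0,1]$, which we take to be smooth on $(0,1)$.
The identity gives the expectation $\mathsf{E}$.
These valuations are due to Quiggin~\cite{Q82} and Yaari~\cite{Y87}.
A concave $g$ expresses risk aversion and gives a distortion premium of Actuarial Risk Theory~\cite{W96}.
An \emph{inverse-S} function $g$, first concave and then convex, gives the evaluation of losses in Cumulative Prospect Theory~\cite{TK92}.
(As usual, the entries of a game are read in units of disutility.)
As in~\cite{C90,FP10,MM16}, the distribution of $X$ includes the player's own randomization.

\subsection{Stable Configurations}

Fix the mixed strategy of the column player and a candidate best response of the row player.
The candidate induces tail probabilities $a_k=\Pr[X\geq k]$, and a switch to the $i$-th alternative changes $a_k$ by some amount $L_{ki}$.
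For integer costs, the candidate is a best response exactly when
\[
\sum_k \Bigl( g\bigl(a_k+\textstyle\sum_i L_{ki}x_i\bigr)-g(a_k)\Bigr)\;\geq\;0
\]
for all mixtures $x$ of the alternatives.
We then call $(a,L)$ a \emph{stable configuration}.
Our basic tool is Proposition~\ref{prop:config}: for every non-convex $g$, one can impose arbitrary linear constraints on $(a,L)$ and build a two-player game that has an equilibrium exactly when some stable configuration meets them.
The rest of the work determines what stability can express.

\subsection{Complexity Results}

The classes $\ER$ and $\EAR$ consist of the problems that reduce in polynomial time to deciding existential, respectively existential-universal, sentences over the reals~\cite{SS17,SS24}.
It is known that $\NP\subseteq\ER\subseteq\EAR\subseteq\mathcal{PSPACE}$ and that $\SP\subseteq\EAR$.

\begin{theorem}\label{thm:main}
Let $\V$ be the rank-dependent valuation of a weighting function $g$.
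\begin{enumerate}
\item[\sf (1)] If $g$ is convex, then every game has a $\V$-equilibrium.
\item[\sf (2)] If $g$ is concave and not linear, then \EQ{} is $\ER$-hard. It is $\ER$-complete if $g$ is semialgebraic.
\item[\sf (3)] If $g$ is neither convex nor concave, and $g^{(4)}(p)>0$ for some $p\in(0,1)$, then \EQ{} is $\EAR$-hard. It is $\EAR$-complete if $g$ is semialgebraic.
\item[\sf (4)] If $g$ is neither convex nor concave, and $g^{(4)}\leq 0$ throughout, then \EQ{} is both $\ER$-hard and $\SP$-hard. It is in $\EAR$ if $g$ is semialgebraic.
\end{enumerate}
All lower bounds hold for two-player games with integer costs written in unary.
\end{theorem}

\subsubsection{The First Level}

On an interval where $g''<0$, a single deviation can compare two second differences of $g$.
At a small scale this compares two products, and the unknown value of $g''$ cancels.
Such comparisons generate a doubly exponentially small number and then carry out arithmetic at that scale.
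This proves $\ER$-hardness for every non-convex $g$ (Theorem~\ref{thm:first}).
For example, the problem is $\ER$-complete for expectation plus a multiple of Gini's mean difference (Corollary~\ref{cor:first}).

\subsubsection{The Second Level}

If $g''$ takes both signs, the best deviation may be properly mixed, and we use it as a universal quantifier (Theorem~\ref{thm:second}).
There are three steps.
First, the first-order conditions for a best response give \emph{exact} multiplication, with the slopes $g'(a_k)$ as multipliers.
Second, the same conditions force the column player to report the values of $g'$ at chosen points, and hence accurate Taylor coefficients of $g$.
Third, with these data she has to arrange the shifts $L_{ki}$ so that the effect of a mixed deviation $x$ is nearly a prescribed quartic polynomial in $x$.
The result applies to the standard weighting functions of Prospect Theory (Corollary~\ref{cor:second}).

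\subsection{Significance and Related Work}

We know of no earlier lower bound for \EQ{} beyond $\NP$-hardness, for any valuation.
By Theorem~\ref{thm:main}, the two-player problem is outside $\NP$ for every non-convex weighting function, unless $\NP=\ER$.
For Prospect Theory it is outside $\NP$ unless the polynomial hierarchy collapses, and it is as hard as any problem of the same logical form.
The classification has two limits. Case {\sf (4)} is not settled exactly, and the valuations that are not rank-dependent (such as expectation plus variance) or not smooth (such as Conditional Value-at-Risk) are not covered.

The closest earlier results are the $\NP$-hardness theorems in~\cite{MM16} and, for Conditional Value-at-Risk, in~\cite{MM17}; see~\cite{MM16} also for the status of the proof sketched in~\cite{FP10}.
Games with no equilibrium for an abstract class of concave valuations are given in~\cite{GMM20}.
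Equilibria under rank-dependent and prospect-theoretic preferences are studied in~\cite{K16,PA20,R96}.
Other equilibrium notions for risk-sensitive players restore existence and so lead to search problems; examples are Crawford's equilibrium in beliefs~\cite{C90} and the data-driven equilibria of~\cite{GS26}.

Under expectation, many questions about Nash equilibria are $\ER$-complete for \emph{three} or more players~\cite{BH22,BM16,GMVY18,HN26,SS17}.
The second level has appeared in connection with evolutionarily stable strategies~\cite{BH21,C19}.
Problems complete for $\EAR$ or its complement are found in~\cite{DLNOW21,JKM24,SS24}.

Several ingredients have precedents.
Attaching a game with no equilibrium as a default outcome follows~\cite{FP10,MM16}, and default strategies go back to~\cite{CS08,GZ89}.
Computing with a curved function through its Taylor expansion at a doubly exponentially small scale is the method of Miltzow and Schmiermann~\cite{MS24}; Section~\ref{sec:first} uses a variant that needs no rational derivatives.
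The first-order conditions in Section~\ref{sec:second} are those of Machina's local utility analysis~\cite{M82}.

\subsection{Paper Organization}

Section~\ref{sec:framework} contains the definitions and the results that we quote.
Section~\ref{sec:equilibria} proves the upper bounds and passes from equilibria to stable configurations.
The lower bounds at the first and second levels are in Sections~\ref{sec:first} and~\ref{sec:second}.
Theorem~\ref{thm:main} is the combination of Proposition~\ref{prop:upper} with Theorems~\ref{thm:first} and~\ref{thm:second}.
Section~\ref{sec:epilogue} discusses what remains open.

\section{Games, Rank-Dependent Valuations and the Real Hierarchy}
\label{sec:framework}

\subsection{Games}

In a \emph{game} $\mathsf{G}$, each player $i$ has a finite set of \emph{strategies} and a \emph{cost function} $\mu_i$ from profiles of strategies to non-negative rationals, given as an explicit table.
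A \emph{mixed profile} $\mathbf{p}$ consists of a probability distribution $p_i$ on the strategies of each player $i$; the players draw independently.
We write $\mathbf{p}_{-i}$ for $\mathbf{p}$ without $p_i$.
With two players, the strategies of player~1 are \emph{rows}, those of player~2 are \emph{columns}, and a mixed profile is written $(x,y)$.

\subsection{Rank-Dependent Valuations}

\begin{framed}
\begin{definition}[Rank-Dependent Valuation]
A \emph{weighting function} is a continuous, strictly increasing function $g:[0,1]\to[0,1]$ with $g(0)=0$ and $g(1)=1$ that is infinitely differentiable on $(0,1)$.
Its \emph{rank-dependent valuation} is
\[
\V_i(\mathbf{p})\;=\;\int_0^\infty g\bigl(\Pr\nolimits_{\mathbf{p}}[\mu_i>t]\bigr)\,dt .
\]
We call $g$ \emph{semialgebraic} if its graph is defined by a Boolean combination of polynomial inequalities with integer coefficients.
\end{definition}
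\end{framed}

\noindent
If $0=c_0<c_1<\dots<c_K$ include all costs of player $i$, then
\begin{equation}\label{eq:tails}
\V_i(\mathbf{p})\;=\;\sum_{k=1}^{K}(c_k-c_{k-1})\;g\bigl(\Pr\nolimits_{\mathbf{p}}[\mu_i\geq c_k]\bigr).
\end{equation}
The probabilities in~\eqref{eq:tails} are the \emph{tails} of player $i$; each is linear in $p_i$.
Adding a constant to all her costs adds the same constant to $\V_i$.

The function $g$ is fixed throughout.
Our reductions depend on it only through finitely many rational constants, and the constants hidden in $O(\cdot)$ depend only on $g$.

\subsection{The Real Hierarchy}

We quote three completeness results and a separation bound.

\begin{fact}[\cite{AAM22}]\label{fact:inv}
It is $\ER$-complete to decide whether a system of equations of the forms $u_i=1$, $u_i+u_j=u_k$ and $u_iu_j=1$ has a solution in $[\frac12,2]^n$.
\end{fact}

\begin{fact}[{\cite[corrected version]{SS24}, building on~\cite{DLNOW21,JKM24}}]\label{fact:ea}
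It is $\EAR$-complete to decide sentences
$\exists u\in[-1,1]^n\;\forall v\in[-1,1]^{n'}\;\varphi(u,v)$,
where $\varphi$ is built with $\wedge$ and $\vee$ from strict inequalities $f>0$, and each $f$ is a term over $0,1,+,-,\times$ and the variables.
\end{fact}

\begin{fact}[\cite{S76}]\label{fact:sp}
It is $\SP$-complete to decide sentences
$\exists u\in\{0,1\}^n\;\forall v\in\{0,1\}^{n'}\;\psi(u,v)$,
where $\psi$ is in 3-DNF.
\end{fact}

\begin{fact}[{\cite[Theorem 14.16]{BPR06}}]\label{fact:gap}
There is a polynomial $q$ with the following property.
If a prenex formula over the reals of length $n$, with one free variable and at most two quantifier blocks, defines a half-line with endpoint $w\neq0$, then $|w|\geq 2^{-2^{q(n)}}$.
\end{fact}

\noindent
Indeed, the cited theorem gives an equivalent quantifier-free formula whose polynomials have integer coefficients with $2^{n^{O(1)}}$ bits.
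The endpoint is a root of a non-zero one among them, and Cauchy's bound applies.

\section{Equilibria and Stable Configurations}
\label{sec:equilibria}

\subsection{$\V$-Equilibrium}

A mixed strategy $p_i$ is a \emph{best response} to $\mathbf{p}_{-i}$ if it minimizes $\V_i(\cdot,\mathbf{p}_{-i})$ over all mixed strategies of player $i$.
A \emph{$\V$-equilibrium} is a mixed profile in which every player uses a best response.
\EQ{} asks whether a given game has one.

\begin{proposition}\label{prop:upper}
If $g$ is convex, then every game has a $\V$-equilibrium.
If $g$ is semialgebraic, then \EQ{} is in $\EAR$; if $g$ is also concave, it is in $\ER$.
\end{proposition}

\begin{proof}
By~\eqref{eq:tails}, $\V_i$ is continuous, and it is convex (concave) in $p_i$ when $g$ is convex (concave).
In the convex case, existence follows from~\cite{D52}.
For a semialgebraic $g$, quantify $\mathbf{p}$ existentially and the deviations universally.
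Each value of $g$ in~\eqref{eq:tails} gets a variable, quantified together with its argument and tied to it by the fixed formula for the graph of $g$.
In the concave case it suffices to check the pure deviations, so no universal quantifier is needed.
\end{proof}

Against a fixed $\mathbf{p}_{-i}$, a strategy $s'$ \emph{dominates} a strategy $s$ if every tail induced by $s'$ is at most the corresponding tail induced by $s$, and some tail is smaller.

\begin{lemma}[The Dominance Property]\label{lem:dom}
A best response gives probability $0$ to every dominated strategy.
\end{lemma}

\begin{proof}
Moving the probability of $s$ to $s'$ decreases~\eqref{eq:tails}, since $g$ is strictly increasing.
\end{proof}

\noindent
If the costs of player~2 are $0$ and $1$, we say that she \emph{wins} when her cost is $0$.
Her best responses are then exactly the distributions on the columns with the largest winning probability.

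For the rest of the paper, $g$ is \emph{not convex}; so $g''<0$ on some interval.

\subsection{A Game with No Equilibrium}

\begin{lemma}\label{lem:gadget}
There is a two-player game $\mathsf{H}$, with costs in $\{0,1,2\}$, that has no $\V$-equilibrium.
\end{lemma}

\begin{proof}
Choose integers $q\geq1$ and $N>q+2$ such that $g''<0$ on $[q/N,(q+2)/N]$.
For $a,b\in\{0,1\}$ set
\[
n_1(a,b):=q+1+[a=b=0],\qquad n_2(a,b):=q+[a=b=1],
\]
where the brackets denote indicators.
The columns are the pairs $(b,\sigma)\in\{0,1\}\times[N]$.
The rows are the pairs $(a,f)$, where $a\in\{0,1\}$ and $f$ maps the columns to $\{0,1,2\}$ so that, for all $b$ and $k\in\{1,2\}$, exactly $n_k(a,b)$ indices $\sigma$ have $f(b,\sigma)\geq k$.
Player~1 pays $f(b,\sigma)$.
Player~2 wins if $a=b$ and $f(b,\sigma)\geq1$, or if $a\neq b$ and $f(b,\sigma)=2$; otherwise she pays $1$.
Suppose that $(x,y)$ is a $\V$-equilibrium.

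We claim that $y(b,\cdot)$ is constant for each $b$.
If not, let $M\subsetneq[N]$ be the set on which it is largest, and fix a row $(a,f)$ in the support of $x$.
Then $f(b,\sigma)\leq f(b,\sigma')$ for all $\sigma\in M$ and $\sigma'\notin M$, since otherwise exchanging these two entries gives a dominating row.
The set $W$ of those $\sigma$ for which $(b,\sigma)$ wins against this row has the form $\{\sigma: f(b,\sigma)\geq k\}$, and $\emptyset\neq W\neq[N]$.
So $W$ either misses $M$ or contains $[N]\setminus M$.
In both cases $W$ covers a strictly smaller fraction of $M$ than of $[N]\setminus M$.
Averaging over $x$, some column in $\{b\}\times M$ wins less often than some other column, although it has positive probability.
This proves the claim.

Write $y(b,\sigma)=y_b/N$, and let $x_a$ be the total probability of the rows $(a,\cdot)$. Then
\[
\V_1\;=\;g\Bigl(\frac{q+1+x_0y_0}{N}\Bigr)+g\Bigl(\frac{q+x_1y_1}{N}\Bigr).
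\]
As $y_0+y_1=1$, this is strictly concave in $x_0=1-x_1$. Hence $x_a=1$ for some $a$.
The columns $(a,\cdot)$ now win with average probability at least $(q+1)/N$, and the others with average probability $q/N$.
By the claim, $y_a=1$.
But then player~1 improves by switching to a row $(1-a,\cdot)$, a contradiction.
\end{proof}

\subsection{Restricting the Support}

\begin{lemma}\label{lem:restrict}
Given a two-player game $\mathsf{G}$ with integer costs and a set $R_0$ of rows, one can construct in polynomial time a two-player game $\mathsf{G}'$ that has a $\V$-equilibrium if and only if $\mathsf{G}$ has one in which player~1 uses only rows from $R_0$.
The costs of $\mathsf{G}'$ are integers and exceed the largest cost of $\mathsf{G}$ by at most $3$.
\end{lemma}

\begin{proof}
Add $3$ to all costs of $\mathsf{G}$, and call the results $\mu_1,\mu_2$.
Keep the \emph{old} rows $r$ and columns $c$.
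Add \emph{new} rows $(r,h)$ and columns $(c,k)$, for all rows $h$ and columns $k$ of $\mathsf{H}$.
The costs are:
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & old column $c$ & new column $(c,k)$\\
\hline
old row $r\in R_0$ & $\langle\mu_1(r,c),\mu_2(r,c)\rangle$ & $\langle 3,\mu_2(r,c)\rangle$\\
old row $r\notin R_0$ & $\langle\mu_1(r,c),\mu_2(r,c)\rangle$ & $\langle 3,0\rangle$\\
new row $(r,h)$ & $\langle\mu_1(r,c),3\rangle$ & the costs of $(h,k)$ in $\mathsf{H}$\\
\hline
\end{tabular}
\end{center}
An equilibrium of $\mathsf{G}$ that uses only rows from $R_0$ remains one in $\mathsf{G}'$, because against it each new strategy has the same costs as the corresponding old one.

Conversely, let $(x,y)$ be an equilibrium of $\mathsf{G}'$.
Suppose that $y$ uses a new column.
Then each old row $r$ is dominated by $(r,h)$, so $x$ uses only new rows.
Then each old column is dominated, so $y$ uses only new columns.
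The marginals of $x$ and $y$ on the strategies of $\mathsf{H}$ now form an equilibrium of $\mathsf{H}$, which is impossible.
Hence $y$ uses only old columns.
If $x$ used any row outside $R_0$, then each old column $c$ would be dominated by $(c,k)$.
So $x$ uses only rows from $R_0$, and $(x,y)$ is an equilibrium of $\mathsf{G}$.
\end{proof}

\subsection{Simulating Chance}

Next we let the entries of player~1 be lotteries.
A \emph{table} has \emph{options} $i\in\{0,\dots,m\}$, a finite set of \emph{states} $w$, and numbers
\[
1\geq T_1(i,w)\geq\dots\geq T_K(i,w)\geq0
\]
with a common denominator $N$, given in unary, such that $0<T_K(0,w)<1$ for all $w$.
A \emph{solution} is a distribution $y$ on the states for which option $0$ minimizes
$\sum_{k}g\bigl(\sum_{i,w}x_i\,y_w\,T_k(i,w)\bigr)$
over all distributions $x$ on the options.

\begin{lemma}\label{lem:chance}
Given a table, one can construct in polynomial time a two-player game with integer costs at most $K+3$ that has a $\V$-equilibrium if and only if the table has a solution.
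\end{lemma}

\begin{proof}
For all $i$ and $w$, choose $\lambda_{iw}:\mathbb{Z}_N\to\{0,\dots,K\}$ that is at least $k$ at exactly $N\,T_k(i,w)$ points, for each $k\in[K]$.
The function $\lambda_{0w}$ is not constant, so we may arrange that $\lambda_{0w}(0)<\lambda_{0w}(1)$.
The columns of a game $\mathsf{G}$ are the pairs $(w,\sigma)$ with $\sigma\in\mathbb{Z}_N$. Its rows, with the costs of player~1, are:
\begin{itemize}
\item $r_\tau$, for $\tau\in\mathbb{Z}_N$, with cost $\lambda_{0w}(\sigma+\tau)$ in column $(w,\sigma)$;
\item $r_{\tau,w}$, obtained from $r_\tau$ by exchanging the costs in the columns $(w,-\tau)$ and $(w,1-\tau)$;
\item $d_i$, for $i\in[m]$, with cost $\lambda_{iw}(\sigma)$ in column $(w,\sigma)$.
\end{itemize}
Player~2 wins with $(w,\sigma)$ against the row $r_{1-\sigma}$, and pays $1$ against all other rows.
Let $R_0$ consist of the rows $r_\tau$.
By Lemma~\ref{lem:restrict}, it suffices to consider the equilibria of $\mathsf{G}$ that use only these rows.

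Suppose that player~2 plays each $(w,\sigma)$ with probability $y_w/N$.
Then all rows $r_\tau$ and $r_{\tau,w}$ have the tails of option $0$, and $d_i$ has the tails of option $i$.
So a distribution on $R_0$ is a best response exactly when $(y_w)_w$ is a solution.
Against the uniform distribution on $R_0$, all columns win equally often.
Thus a solution yields an equilibrium.

Conversely, take an equilibrium $(x,y)$ with $x$ supported in $R_0$, and a column with $y(w,\sigma)>0$.
Some column wins with positive probability, hence so does this one.
Thus $r_\tau$ is in the support of $x$ for $\tau=1-\sigma$.
Since $r_{\tau,w}$ does not dominate $r_\tau$, we have $y(w,\sigma-1)\geq y(w,\sigma)>0$.
Repeating this around $\mathbb{Z}_N$ shows that $y(w,\cdot)$ is constant.
By the previous paragraph, the marginal of $y$ on the states is a solution.
\end{proof}

\subsection{Stable Configurations}

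For $x\in\mathbb{R}^m_{\geq0}$ write $|x|:=\sum_ix_i$, and let $X_m:=\{x\in\mathbb{R}^m_{\geq0}:|x|\leq1\}$.
Write $t^+$ and $t^-$ for $\max\{t,0\}$ and $\max\{-t,0\}$.
Let $\theta=1/\Theta$ for an integer $\Theta\geq4$.

\begin{framed}
\begin{definition}[Stable Configuration]
A \emph{configuration} with $K$ \emph{levels} and $m$ \emph{options} consists of real \emph{positions} $a_k$ and \emph{shifts} $L_{ki}$, for $k\in[K]$ and $i\in[m]$.
The \emph{range} of level $k$ is the interval $\bigl[a_k-\sum_iL_{ki}^-,\;a_k+\sum_iL_{ki}^+\bigr]$.
The configuration is \emph{admissible} if the ranges of the levels $1,\dots,K$ lie in $[\theta,1-\theta]$ in order from right to left, with at most endpoints in common.
An admissible configuration is \emph{stable} if
\[
\Phi(x):=\sum_{k\in[K]}\Bigl(g\bigl(a_k+\textstyle\sum_{i}L_{ki}x_i\bigr)-g(a_k)\Bigr)\;\geq\;0\qquad\text{for all }x\in X_m .
\]
\end{definition}
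\end{framed}

\noindent
The problem \SC{} is the following.

\medskip\noindent
\begin{tabular}{lp{14cm}}
\hline
\textsc{I.:} & Integers $\Theta$, $K$, $m$ and a system of weak linear inequalities in the positions and shifts, with integer coefficients. All numbers are in unary.\\
\textsc{Q.:} & Does some stable configuration satisfy the system?\\
\hline
\end{tabular}

\begin{proposition}\label{prop:config}
\SC{} reduces in polynomial time to \EQ{} for two-player games with polynomially bounded integer costs.
\end{proposition}

\begin{proof}
We build a table. Its states are $w_0,\dots,w_K$ and $w_{ki}^+,w_{ki}^-$ for $k\in[K]$ and $i\in[m]$.
Each option in $\{0,\dots,m\}$ has a \emph{height} in each state:
\begin{itemize}
\item In $w_k$, all options have height $k$.
\item In $w_{ki}^+$, option $i$ has height $k$ and the others have height $k-1$.
\item In $w_{ki}^-$, option $i$ has height $k-1$ and the others have height $k$.
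\end{itemize}
For $k\in[K]$, set $T_k(i,w):=1-\theta$ if the height of $i$ in $w$ is at least $k$, and $T_k(i,w):=\theta$ otherwise.
A distribution $y$ on the states defines a configuration by
\[
a_k:=\sum_wy_wT_k(0,w),\qquad
L_{ki}:=\sum_wy_w\bigl(T_k(i,w)-T_k(0,w)\bigr)=(1-2\theta)\bigl(y(w_{ki}^+)-y(w_{ki}^-)\bigr).
\]
With $a_0:=1-\theta$ and $a_{K+1}:=\theta$, and omitting undefined states, we have for $0\leq k\leq K$
\begin{equation}\label{eq:gaps}
a_k-a_{k+1}\;=\;(1-2\theta)\Bigl(y(w_k)+\sum_iy(w_{ki}^-)+\sum_iy(w_{k+1,i}^+)\Bigr).
\end{equation}
So the configuration is admissible.
Every admissible configuration arises in this way: set $y(w_{ki}^\pm):=L_{ki}^\pm/(1-2\theta)$ and solve~\eqref{eq:gaps} for $y(w_k)$.
These numbers are non-negative by admissibility, and they sum to $1$ by telescoping.

Each inequality $e$ of the system now reads $\sum_wc_{ew}y_w\geq0$, for integers $c_{ew}$ whose absolute values are at most a polynomially bounded integer $B\geq1$.
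Add an option $e$ with $T_k(e,w):=T_k(0,w)$ for $k\in[K]$.
Finally, set
\[
T_{K+1}(i,w):=\frac{\theta}{2}\quad(0\leq i\leq m),\qquad T_{K+1}(e,w):=\frac{\theta}{2}\Bigl(1+\frac{c_{ew}}{B}\Bigr).
\]
This is a table with denominator $2\Theta B$.
The value of a mixture $x$ of the options exceeds the value of option $0$ by
\[
\Phi(x_1,\dots,x_m)+g\Bigl(\frac\theta2+\frac{\theta}{2B}\sum_ex_e\sum_wc_{ew}y_w\Bigr)-g\Bigl(\frac\theta2\Bigr).
\]
Since $g$ is strictly increasing, this is non-negative for all $x$ exactly when the configuration is stable and satisfies the system.
Lemma~\ref{lem:chance} completes the proof.
\end{proof}

\noindent
We use three conventions to describe instances of \SC.
\begin{itemize}
\item
\underline{Groups:}
The options and levels are split into groups, and an option shifts only levels of its own group.
All shifts that are not mentioned are constrained to be $0$.
Then $\Phi$ is a sum of functions of disjoint sets of variables, each vanishing at $0$.
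So the configuration is stable if and only if every group is.
\item
\underline{Variables:}
A level with no shifts does not affect $\Phi$.
So $n$ such levels, at the positions $\theta+\theta(2j-1+v_j)/(2n)$, can store auxiliary variables $v_1,\dots,v_n\in[-1,1]$ for use in the linear system.
Variables with a larger constant bound are stored after rescaling.
The constant $\theta$ is chosen so that all other levels lie in $[2\theta,1-\theta]$.
\item
\underline{Encoding:}
The order of the levels is always known in advance, and they are numbered accordingly.
The rational constants of each construction have a polynomially bounded common denominator, which we clear.
\end{itemize}

\section{The First Level}
\label{sec:first}

\subsection{General $\ER$-Hardness Result}

\begin{theorem}\label{thm:first}
If $g$ is not convex, then \EQ{} is $\ER$-hard for two-player games with polynomially bounded integer costs.
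\end{theorem}

\noindent
The reduction uses one gadget.
Fix a closed interval $I\subset(0,1)$, with rational endpoints, on which $g''<0$.
Fix an integer $C\geq1$ with $g''(\xi)/g''(\xi')\leq1+C|\xi-\xi'|$ for all $\xi,\xi'\in I$.

Let $0\leq A\leq B$ and $0\leq A'\leq B'$ be affine expressions in the variables, and set $Z:=A+B+A'+B'$.
Let $p$ be a rational number with $[p,p+Z]\subseteq I$, and set $p':=p+A+B$.
The \emph{test} $A\cdot B\preceq A'\cdot B'$ is a group with one option and four levels, whose positions and shifts are
\[
(p+A,\,-A),\qquad(p+B,\,A),\qquad(p',\,A'),\qquad(p'+B'+A',\,-A').
\]
Their ranges lie in $[p,p+Z]$ from left to right and do not overlap.

\begin{lemma}[Comparison Lemma]\label{lem:test}
If the test is stable, then $AB\leq(1+CZ)\,A'B'$. If $(1+CZ)\,AB\leq A'B'$, then the test is stable.
\end{lemma}

\begin{proof}
The function $\Phi$ of the test is concave on $[0,1]$ and $\Phi(0)=0$.
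So the test is stable exactly when $\Phi(1)\geq0$.
The first two levels contribute to $\Phi(1)$ the amount
\[
g(p+A+B)-g(p+A)-g(p+B)+g(p)\;=\;\int_0^A\!\!\int_0^Bg''(p+s+t)\,dt\,ds\;=\;-AB\,|g''(\xi)|
\]
for some $\xi\in[p,p']$.
In the same way, the last two contribute $A'B'\,|g''(\xi')|$ for some $\xi'\in[p',p+Z]$.
Both claims follow from the choice of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
By Proposition~\ref{prop:config}, it suffices to reduce the problem in Fact~\ref{fact:inv} to \SC.
Apply Fact~\ref{fact:gap} to the minimum, over $[\frac12,2]^n$, of the sum of the squared errors of the given equations.
This yields a polynomially bounded $r\geq1$ such that, with $\zeta:=2^{-2^{r-1}}$, the system has a solution as soon as some point of $[\frac12,2]^n$ satisfies every equation up to an error of $2\zeta$.

Let $\eta$ be the inverse of a polynomially bounded integer, so small that $16C\eta\leq1$ and that $I$ contains a separate subinterval of length $16\eta$ for each test below.
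The variables are $\varepsilon_0,\dots,\varepsilon_r$, $\tau$ and $U_1,\dots,U_n$; write $\varepsilon:=\varepsilon_r$.
The linear constraints are
\[
\varepsilon_0=\eta/4,\qquad 0\leq\varepsilon_{j+1}\leq\varepsilon_j,\qquad 0\leq\tau\leq\varepsilon,\qquad \varepsilon/2\leq U_i\leq2\varepsilon,
\]
together with $U_i=\varepsilon$ for each equation $u_i=1$, and $U_i+U_j=U_k$ for each equation $u_i+u_j=u_k$.
The tests are:
\begin{enumerate}
\item[\sf (T.1)] $\varepsilon_{j+1}\cdot\eta\preceq\varepsilon_j\cdot\varepsilon_j$ and $(\varepsilon_j/2)\cdot(\varepsilon_j/2)\preceq\varepsilon_{j+1}\cdot\eta$, for $0\leq j<r$.
\item[\sf (T.2)] $\tau\cdot\eta\preceq\varepsilon\cdot\varepsilon_{r-1}$.
\item[\sf (T.3)] $U_i\cdot(4U_j)\preceq\varepsilon\cdot(4\varepsilon+\tau)$ and $\varepsilon\cdot(4\varepsilon-\tau)\preceq U_i\cdot(4U_j)$, for each equation $u_iu_j=1$.
\end{enumerate}
The linear constraints imply $0\leq A\leq B$, $0\leq A'\leq B'$ and $Z\leq16\eta$ in every test.
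So they imply admissibility, and $1+CZ\leq2$.
Put $e_j:=\varepsilon_j/\eta$.
In {\sf (T.3)} we have $Z\leq16\varepsilon$, and hence $1+CZ\leq1+e_r$.

Suppose that some stable configuration satisfies the constraints.
By Lemma~\ref{lem:test}, {\sf (T.1)} gives $e_j^2/8\leq e_{j+1}\leq2e_j^2$.
Since $e_0=\frac14$, it follows that $0<2e_j\leq2^{-2^j}$ for all $j$.
Thus $\varepsilon>0$ and $e_r\leq\zeta$, and {\sf (T.2)} gives $\tau/\varepsilon\leq2e_{r-1}\leq\zeta$.
The numbers $u_i:=U_i/\varepsilon$ lie in $[\frac12,2]$ and satisfy the linear equations exactly.
For each of the other equations, {\sf (T.3)} gives
\[
1-2\zeta\;\leq\;\frac{1-\zeta/4}{1+\zeta}\;\leq\;u_iu_j\;\leq\;(1+\zeta)(1+\zeta/4)\;\leq\;1+2\zeta .
\]
By the choice of $r$, the given system has a solution.

Conversely, let $u$ be a solution.
Set $e_{j+1}:=e_j^2/2$, $\tau:=\varepsilon e_{r-1}/2$ and $U_i:=\varepsilon u_i$.
The linear constraints hold.
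In {\sf (T.1)} and {\sf (T.2)} we have $2AB=A'B'$, so these tests are stable.
Moreover, $4e_r=2e_{r-1}^2\leq e_{r-1}/2=\tau/\varepsilon$.
Hence $(1+e_r)\,4\varepsilon^2\leq\varepsilon(4\varepsilon+\tau)$ and $(1+e_r)\,\varepsilon(4\varepsilon-\tau)\leq4\varepsilon^2$.
As $4U_iU_j=4\varepsilon^2$, the tests {\sf (T.3)} are stable too.
\end{proof}

\subsection{Concrete $\ER$-Completeness Result}

Let $X',X_1,X_2,\dots$ be independent copies of the cost $X$.
The valuations below have the concave semialgebraic weighting functions $p+\gamma p(1-p)$, $\;p^\gamma$ and $1-(1-p)^k$.
So Theorem~\ref{thm:first} and Proposition~\ref{prop:upper} give:

\begin{corollary}\label{cor:first}
\EQ{} is $\ER$-complete, already for two players, when $\V$ is
{\sf (1)}~$\mathsf{E}(X)+\frac{\gamma}{2}\,\mathsf{E}|X-X'|$ with rational $0<\gamma\leq1$, or
{\sf (2)}~the proportional hazard premium $\int_0^\infty\Pr[X>t]^\gamma\,dt$ with rational $0<\gamma<1$, or
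{\sf (3)}~$\mathsf{E}(\max\{X_1,\dots,X_k\})$ with $k\geq2$.
\end{corollary}

\section{The Second Level}
\label{sec:second}

This section proves:

\begin{theorem}\label{thm:second}
Let $g$ be neither convex nor concave.
Then \EQ{} is $\SP$-hard for two-player games with polynomially bounded integer costs.
If $g^{(4)}$ is positive somewhere, then it is $\EAR$-hard for these games.
\end{theorem}

\noindent
We prove the two claims together and refer to them as the \emph{Boolean case} and the \emph{real case}.
Fix pairwise disjoint closed intervals in $(0,1)$, of positive length and with rational endpoints, as follows:
\begin{itemize}
\item $I_0$, on which $c_0\leq g''\leq2c_0$ for a constant $c_0>0$.
\item $I_+$ and $I_-$, on which $g''>0$ and $g''<0$, respectively.
\item In the real case, also $I_*$, on which $g^{(4)}>0$ and neither $g''$ nor $g'''$ vanishes.
\end{itemize}
The last interval exists because $g''$ and $g'''$ have finitely many zeros on an interval where $g^{(4)}>0$.
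Since $g'\geq0$ everywhere, every zero of $g'$ in $(0,1)$ is a zero of $g''$. So $g'>0$ on all these intervals.

\subsection{A Normal Form}

We first bring the sentence into a form whose only quartic terms are fourth powers with positive coefficients.
Let $U:=[-1,1]^n$ in the real case and $U:=\{0,1\}^n$ in the Boolean case.

\begin{lemma}\label{lem:normal}
Given a sentence as in Fact~\ref{fact:ea} (real case) or Fact~\ref{fact:sp} (Boolean case), one can compute in polynomial time an integer $r_0$ in unary and a polynomial $Q(u,\delta;x_1,\dots,x_D)$, of bounded degree and with polynomially bounded integer coefficients, such that for all $0<\delta\leq2^{-2^{r_0}}$:
\begin{enumerate}
\item[\sf (Q.1)] As a polynomial in $x$, $Q$ has only monomials $x_i$, $x_ix_j$, $x_i^2x_j$ and $x_i^4$, where $i=j$ is allowed. The coefficient of each $x_i^4$ is a non-negative constant. In the Boolean case only $x_i$ and $x_ix_j$ occur.
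\item[\sf (Q.2)] If the sentence is true, then for some $u\in U$ we have $Q\geq\delta|x|$ on $X_D$.
\item[\sf (Q.3)] If the sentence is false, then for every $u\in U$ there is a non-zero $x\in X_D$ with $Q\leq-\delta|x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{The real case:}
Represent each subterm of $\varphi$ as a quotient $A/B$ with $A\in[-1,1]$ and $B\in(0,1]$.
Variables and constants have $B=1$, products are formed componentwise, and $A/B\pm A'/B'$ has numerator $(AB'\pm A'B)/2$ and denominator $BB'/2$.
Replace each atom by its numerator, $\wedge$ by $\min$, and $\vee$ by $\max$.
We get a straight-line program with the operations $(a\pm b)/2$, $ab$, $\min$ and $\max$.
All its values lie in $[-1,1]$, and its output $f$ is positive exactly when $\varphi(u,v)$ holds.

Now $ab=(\frac{a+b}2)^2-(\frac{a-b}2)^2$.
The minimum and maximum of $a,b$ are $\frac{a+b}2\mp w$, where $w\in[0,1]$ and $w^2=(\frac{a-b}2)^2$.
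Also, $f\leq0$ means that $f+w'=0$ for some $w'\in[0,1]$.
Introduce an unknown for each input and each intermediate value.
Write each unknown with range $[-1,1]$ as $2z-1$ with $z\in[0,1]$, and use a new unknown for $z^2$ where it is needed.
Enforce each bound $z\leq1$ by an equation $z+\overline z=1$ with $\overline z\geq 0$.

The result is a system $S(u)$ in non-negative unknowns $z_2,\dots,z_D$.
Its equations have the forms $z_j=z_i^2$ and $\lambda(z)=\lambda'(u)$, where $\lambda$ is linear and $\lambda'$ is affine, with bounded integer coefficients.
All its solutions have coordinates in $[0,1]$, and it has a solution exactly when $\varphi(u,v)$ fails for some $v\in[-1,1]^{n'}$.
Add an unknown $s=z_1$ and, summing over the equations, set
\[
P\;:=\;\sum\bigl(\lambda(z)-s\,\lambda'(u)\bigr)^2+\sum\bigl(z_j-z_i^2\bigr)^2+(s-s^2)^2 .
\]

\noindent
\underline{The Boolean case:}
Each variable of $v$ gets non-negative unknowns $z,\overline z$ for its two literals, with $z+\overline z=1$.
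Each clause of the 3-CNF $\neg\psi$ gets an unknown $w\geq0$, and an equation stating that its literals sum to $1+2w$.
Write all these equations as $\lambda(z)=\lambda'(u)$, add an unknown $s=z_1$, and set
\[
P\;:=\;\sum\bigl(\lambda(z)-s\,\lambda'(u)\bigr)^2+\sum z\,\overline z .
\]
A non-negative zero of $P$ with $s>0$, divided by $s$, is an assignment that falsifies $\psi$.

\medskip\noindent
\underline{Both cases:}
Let $D$ be the number of unknowns, and substitute $z=Dx$.
Then $P\geq0$ on $U\times X_D$.
If the universal statement fails for $u$, then $P$ has a zero in $X_D$ with $s=1$.
If it holds for $u$, then $P$ has no zero in $X_D$ with $s\geq\frac12$.
So, for a true sentence, compactness gives
\[
w^*:=\max_{u\in U}\;\min_{x\in X_D,\;s\geq1/2}P\;>\;0 .
\]
Fact~\ref{fact:gap} provides a polynomially bounded $r_0$ such that then $w^*\geq4D^2\,2^{-2^{r_0}}$. Set
\[
Q\;:=\;P+2\delta\,(s-2s^2)+\delta\,(x_1+\dots+x_D).
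\]
Property {\sf (Q.1)} holds by inspection.
For {\sf (Q.2)}, take a maximizing $u$.
If $s\leq\frac12$, then $s-2s^2\geq0$.
If $s\geq\frac12$, then $P\geq4D^2\delta\geq4s^2\delta$.
For {\sf (Q.3)}, a zero of $P$ with $s=1$ has $Q=-2\delta+\delta|x|\leq-\delta|x|$.
\end{proof}

\subsection{Balance Equations and Exact Arithmetic}

Let $\mathcal{B}$ be a set of levels. A \emph{balance equation} $e$ has the form
\[
\sum_{k\in\mathcal{B}}b_{ke}\,g'(a_k)\;=\;0,
\]
where each $b_{ke}$ is an affine expression in the variables, constrained to $[-10,10]$.
We implement $E$ such equations by one group, the \emph{balance group}.
It has two options $e^+,e^-$ for each equation, and $e^\pm$ shifts level $k\in\mathcal{B}$ by $\pm\kappa b_{ke}$.
It also has two \emph{guard} levels, both at the midpoint of the left third of $I_0$.
Each of the $2E$ options shifts the first guard by $\gamma$ and the second by $-\gamma$, where $\gamma:=|I_0|/(12E)$.
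So the ranges of the guards stay in the left third of $I_0$.
The number $\kappa>0$ is the inverse of a polynomially bounded integer and satisfies
\begin{equation}\label{eq:kappa}
50\,\kappa^2\,|\mathcal{B}|\max_{[\theta,1-\theta]}|g''|\;\leq\;c_0\gamma^2 .
\end{equation}

\begin{lemma}[Balance Lemma]\label{lem:balance}
In an admissible configuration, the balance group is stable if and only if all balance equations hold.
\end{lemma}

\begin{proof}
A mixture $x$ of the $2E$ options moves each level in $\mathcal{B}$ by at most $10\kappa|x|$, and it moves the guards by $\pm\gamma|x|$.
The first-order terms of the guards cancel, and together they contribute at least $c_0\gamma^2|x|^2$.
By Taylor's theorem,
\[
\Phi(x)\;=\;\kappa\sum_e(x_{e^+}-x_{e^-})\sum_{k\in\mathcal{B}}b_{ke}\,g'(a_k)\;+\;R(x),
\]
where $R(x)/|x|\to0$ as $x\to0$, and $R(x)\geq0$ by~\eqref{eq:kappa}.
If all equations hold, then $\Phi=R\geq0$.
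If equation $e$ fails, then a small weight on $e^+$ or on $e^-$ makes $\Phi$ negative.
\end{proof}

We now use balance equations to enforce $z=uv$ for variables $u,v,z\in[-1,1]$.
Cut the right third of $I_0$ into cells of equal length $4h$, one for each multiplication.
In the cell with center $p$, put three levels of $\mathcal{B}$, at the positions $p-h$, $a$ and $p+h$, where $a$ is free in $[p-h/2,\,p+h/2]$.
Set $d_-:=g'(a)-g'(p-h)$ and $d_+:=g'(p+h)-g'(a)$, and impose
\begin{equation}\label{eq:mult}
u\,(d_-+d_+)=5\,(d_--d_+),\qquad z\,(d_-+d_+)=5v\,(d_--d_+).
\end{equation}
These are two balance equations with coefficients in $[-10,10]$.
We require also that $10E\kappa\leq h/4$.
Then the ranges of the three levels lie in the cell and do not overlap.

\begin{lemma}[Multiplication Lemma]\label{lem:mult}
The equations~\eqref{eq:mult} hold for some $a\in[p-h/2,\,p+h/2]$ if and only if $z=uv$.
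\end{lemma}

\begin{proof}
Since $d_-+d_+>0$, the equations imply $z=uv$.
For the converse, consider the ratio $5(d_--d_+)/(d_-+d_+)$ as a function of $a$.
At $a=p+h/2$ we have $d_-\geq\frac32c_0h$ and $0<d_+\leq c_0h$, so the ratio is at least $1$.
In the same way, it is at most $-1$ at $a=p-h/2$.
By continuity it equals $u$ for some $a$.
\end{proof}

\noindent
Consequently, the linear system may be extended by polynomially many \emph{polynomial} inequalities, of bounded degree and with polynomially bounded integer coefficients, in the variables and the shifts.
We introduce a variable for each monomial and compute it by multiplications.

Balance equations also measure $g'$.
Put a \emph{reference} level of $\mathcal{B}$ at the midpoint $\alpha_0$ of $I_0$. Its range has radius at most $10E\kappa$, so it stays in the middle third of $I_0$.
Set $\widehat g:=g/g'(\alpha_0)$.
Let $\rho$ be a variable that is forced to take a small positive value.
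A \emph{probe} at position $a$ is a new level of $\mathcal{B}$, with a bounded variable $\omega$ and the balance equation
\[
\rho\,g'(a)-(\rho\,\omega)\,g'(\alpha_0)\;=\;0 ,
\]
where $\rho\,\omega$ is computed by a multiplication.
It forces $\omega=\widehat g\,'(a)$.
Its range has radius $\kappa\rho\leq\rho/2$, so probes can be placed at distance $\rho$ from each other.

\subsection{Synthesizing a Polynomial}

The \emph{main group} has $D$ options, whose weights will be the arguments $x_1,\dots,x_D$ of $Q$.
Its levels are called \emph{active} and come in pairs.
A \emph{site} is a rational interior point $\alpha$ of $I_+$, $I_-$ or $I_*$, equipped with:
\begin{itemize}
\item Two active levels at position $\alpha$. The \emph{upper} one has non-negative shifts and the \emph{lower} one has non-positive shifts. For each of them, the absolute values of the shifts sum to at most $\rho$.
\item Four probes, at the positions $\alpha+j\rho$ for $j\in\{2,3,4,5\}$.
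\item Four variables, the coefficients of a polynomial $\pi(\xi)=\pi_1\xi+\pi_2\xi^2+\pi_3\xi^3+\pi_4\xi^4$. They are constrained by $\pi'(j\rho)=\widehat g\,'(\alpha+j\rho)$ for $j\in\{2,3,4,5\}$, where the right-hand sides are supplied by the probes.
\end{itemize}
The six ranges lie in $[\alpha-\rho,\alpha+6\rho]$ and do not overlap. The constraints determine $\pi$ uniquely.

\begin{lemma}\label{lem:interp}
For small $\rho$, and uniformly over all sites, $\pi_d=\widehat g^{(d)}(\alpha)/d!+O(\rho)$ for $d\in[4]$, and
\[
\bigl|\widehat g(\alpha+\xi)-\widehat g(\alpha)-\pi(\xi)\bigr|\;=\;O(\rho^4\,|\xi|)\qquad\text{for }|\xi|\leq\rho .
\]
\end{lemma}

\begin{proof}
Let $T(\xi)=\sum_{d=1}^4T_d\,\xi^d$ be the Taylor polynomial of $\widehat g(\alpha+\xi)-\widehat g(\alpha)$.
The cubic $t\mapsto(\pi-T)'(\rho t)$ takes values $O(\rho^4)$ at $t=2,3,4,5$.
So its coefficients are $O(\rho^4)$; that is, $\pi_d-T_d=O(\rho^{5-d})$.
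Both claims follow, since the Taylor remainder is $O(|\xi|^5)$.
\end{proof}

\noindent
In particular, the coefficients $\pi_d$ are bounded by a constant, so they can be stored as variables.
For an active level $k$, write $\pi^{k}$ for the polynomial of its site.
A \emph{block} consists of $\Lambda$ sites in $I_+$, $\Lambda$ sites in $I_-$ and, in the real case, $\Lambda+1$ sites in $I_*$.
The next lemma is the only place where the sign of $g^{(4)}$ is used.

\begin{lemma}[Synthesis Lemma]\label{lem:synth}
There is a constant $\Lambda$ such that the following holds for small $\rho$.
Let $d\in[4]$ and $c\in[-1,1]$, with $c\geq0$ if $d=4$, and with $d\leq2$ in the Boolean case.
Set $\sigma:=|c|^{1/d}$.
Then, for every block, there are numbers $\beta_k=O(\sigma)$, one for each of its active levels, non-negative for the upper levels and non-positive for the lower ones, such that all coefficients of
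\[
\sum_k\pi^{k}(\beta_k\,\xi)\;-\;c\,\xi^d
\]
are $O(\sigma^{d+1})$.
\end{lemma}

\begin{proof}
If $c=0$, take all $\beta_k=0$.
Otherwise it suffices to find numbers $\beta_k=O(1)$ for which the term of lowest degree in $\sum_k\pi^k(\beta_k\xi)$ is $c'\xi^d$, where $c'$ has the sign of $c$ and $|c'|$ is at least a positive constant.
Multiplying all $\beta_k$ by $(c/c')^{1/d}$ then gives the claim.

For any real $b$, a site can contribute $\pi(b\xi)$ by using one of its two levels. By using both, it can contribute the \emph{even part}
\[
\pi(b\xi)+\pi(-b\xi)\;=\;2\pi_2b^2\xi^2+2\pi_4b^4\xi^4 .
\]
By Lemma~\ref{lem:interp}, all $\pi_d$ are bounded, and the following are at least a positive constant: $\pi_1$ at every site, $\pi_2$ in $I_+$, $-\pi_2$ in $I_-$, and $|\pi_3|$ and $\pi_4$ in $I_*$.
These bounds do not depend on $\Lambda$, and neither do the constants hidden below.

A term $q\,\xi^2$ with $q\neq0$ can be cancelled as follows.
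Use the even parts of the $\Lambda$ sites in $I_-$ if $q>0$, and of those in $I_+$ if $q<0$, each with $b^2=|q|/(2\Lambda|\pi_2|)$.
This leaves the odd terms unchanged, and it changes the coefficient of $\xi^4$ by $O(q^2/\Lambda)$.
We distinguish four cases.
\begin{itemize}
\item
\underline{$d=1$:} Use $\pi(\pm\xi)$ at one site, with the sign of $c$.
\item
\underline{$d=2$:} Use the even part, with $b=1$, of one site in $I_+$ or $I_-$, according to the sign of $c$.
\item
\underline{$d=3$:} Use $\pi(b\xi)$ at one site in $I_*$, with $b=\pm1$ such that $\pi_3b^3$ has the sign of $c$.
Cancel the linear term with the other $\Lambda$ sites in $I_*$: the site with polynomial $\widetilde\pi$ contributes $\widetilde\pi(\widetilde b\,\xi)$, where $\widetilde b:=-\pi_1b/(\Lambda\widetilde\pi_1)$.
This changes the coefficient of $\xi^3$ by $O(1/\Lambda^2)$, which is less than $|\pi_3|/2$ for a large $\Lambda$.
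Then cancel the quadratic term.
\item
\underline{$d=4$:} Use the even part, with $b=1$, of one site in $I_*$, and cancel the quadratic term.
The coefficient of $\xi^4$ is then $2\pi_4+O(1/\Lambda)$, which is at least $\pi_4$ for a large $\Lambda$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
By Proposition~\ref{prop:config}, it suffices to reduce to \SC.
Take $Q$ and $r_0$ from Lemma~\ref{lem:normal}.
By {\sf (Q.1)} and the identities
\[
2x_ix_j=(x_i+x_j)^2-x_i^2-x_j^2,\qquad
6x_i^2x_j=(2x_i+x_j)^3-2(x_i+x_j)^3+x_j^3-6x_i^3,
\]
we can write
\begin{equation}\label{eq:powers}
Q\;=\;\sum_{j=1}^{J}c_j(u,\delta)\,\ell_j(x)^{d_j} .
\end{equation}
Here each $\ell_j$ is a linear form whose coefficients are non-negative and sum to at most $3$.
Moreover, $d_j\in[4]$, $c_j\geq0$ if $d_j=4$, and $d_j\leq2$ in the Boolean case.
The number $J$, and an upper bound $B\geq1$ on all $|c_j|$ for $u\in U$ and $\delta\in[0,1]$, are polynomially bounded.

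Create $J$ blocks, with the sites equally spaced in the interiors of their intervals.
Let $\delta:=2^{-2^r}$, where $r\geq r_0$ is polynomially bounded and so large that $JB^2\delta$ is below a sufficiently small constant.
Besides the constraints of the sites, impose:
\begin{enumerate}
\item[\sf (C.1)] $u\in U$. In the Boolean case this is expressed by $u_i^2=u_i$.
\item[\sf (C.2)] The variable $\delta$ results from $\frac12$ by $r$ squarings, and $\rho=\delta^7$.
\item[\sf (C.3)] With $M(x):=\sum_{k\text{ active}}\pi^k\bigl(\sum_iL_{ki}x_i\bigr)$, every coefficient of $M(x)-\delta^{32}\,Q(u,\delta;x)$, as a polynomial in $x$, has absolute value at most $\delta^{34}$.
\end{enumerate}
These are polynomially many polynomial constraints of bounded degree.
The balance group implements them, together with all probes; its parameters $h$, $\gamma$ and $\kappa$ are chosen last.
The instance is constructed in polynomial time.
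Since $\rho$ is much smaller than the spacing of the sites, the ranges at different sites do not overlap.

Consider a configuration in which all these constraints and all balance equations hold, and let $\Phi$ be the function of the main group.
For $x\in X_D$, each active level moves by at most $\rho|x|$.
So Lemma~\ref{lem:interp} gives $|\Phi(x)/g'(\alpha_0)-M(x)|=O(J\delta^{35}|x|)$.
The polynomial in {\sf (C.3)} has degree at most $4$ and no constant term, so its absolute value on $X_D$ is at most $4\delta^{34}|x|$.
Hence
\begin{equation}\label{eq:approx}
\Bigl|\frac{\Phi(x)}{\delta^{32}\,g'(\alpha_0)}-Q(u,\delta;x)\Bigr|\;\leq\;\bigl(4\delta^2+O(J\delta^3)\bigr)\,|x|\;\leq\;\frac{\delta}{2}\,|x|\qquad\text{on }X_D .
\end{equation}

Suppose that the instance has a stable configuration.
By Lemmas~\ref{lem:balance} and~\ref{lem:mult}, all balance equations and all polynomial constraints hold.
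So~\eqref{eq:approx} applies, and $\Phi\geq0$ gives $Q\geq-\frac\delta2|x|$ on $X_D$ for some $u\in U$.
By {\sf (Q.3)}, the sentence is true.

Conversely, suppose that the sentence is true, and take $u$ from {\sf (Q.2)}.
Give $\delta$, $\rho$, the probe variables and the polynomials $\pi$ their forced values.
Apply Lemma~\ref{lem:synth} to the $j$-th block, with $d=d_j$ and $c=\delta^{32}c_j(u,\delta)$.
Here $\sigma\leq B\delta^8$, and so $\sigma^{d+1}=|c|\,\sigma\leq B^2\delta^{40}$.
For each active level $k$ of this block, define the shifts by $\sum_iL_{ki}x_i:=\beta_k\,\ell_j(x)$.
They have the required signs, and their absolute values sum to $O(B\delta^8)\leq\rho$.
By~\eqref{eq:powers}, all coefficients of $M-\delta^{32}Q$ are $O(JB^2\delta^{40})$, so {\sf (C.3)} holds.
Choose the free positions in the multiplication cells by Lemma~\ref{lem:mult}.
The configuration is admissible and all balance equations hold, so the balance group is stable by Lemma~\ref{lem:balance}.
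The main group is stable by {\sf (Q.2)} and~\eqref{eq:approx}.
\end{proof}

\subsection{Concrete $\EAR$-Completeness Result}

The condition on the fourth derivative follows from a familiar feature of Prospect Theory, the steepness of $g$ near impossibility and near certainty.

\begin{lemma}\label{lem:steep}
Assume that $g(p)/p\to\infty$ as $p\to0$, and that $(1-g(p))/(1-p)\to\infty$ as $p\to1$.
Then $g$ falls under Case {\sf (3)} of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
We have $g(p)>p$ near $0$ and $g(p)<p$ near $1$, so $g$ is neither convex nor concave.
If $g^{(4)}\leq0$ throughout, then $g''$ is concave, and hence bounded above on $(0,1)$.
Then $g'$ is bounded on $[\frac12,1)$, contrary to the second assumption.
\end{proof}

\begin{corollary}\label{cor:second}
\EQ{} is $\EAR$-complete, already for two players, for each of the following weighting functions with rational parameters:
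\begin{enumerate}
\item[\sf (1)] $g(p)=p^\gamma/\bigl(p^\gamma+(1-p)^\gamma\bigr)^{1/\gamma}$, with $\frac12\leq\gamma<1$ (Tversky and Kahneman~\cite{TK92}).
\item[\sf (2)] $g(p)=bp^\gamma/\bigl(bp^\gamma+(1-p)^\gamma\bigr)$, with $b>0$ and $0<\gamma<1$ (Goldstein and Einhorn~\cite{GE87}).
\item[\sf (3)] $g(p)=p+\gamma\,p^2(1-p)^2$, with $0<\gamma\leq1$.
\end{enumerate}
It is $\EAR$-hard for Prelec's function $g(p)=\exp(-(-\ln p)^\gamma)$, with $0<\gamma<1$~\cite{P98}.
\end{corollary}

\begin{proof}
In {\sf (1)}, $g'(p)$ has the sign of $\gamma+t-(1-\gamma)t^\gamma$, where $t=p/(1-p)$; this is positive for $\gamma\geq\frac12$.
The other functions are clearly increasing.
In {\sf (1)} and {\sf (2)}, $g(p)$ is of order $p^\gamma$ near $0$, and $1-g(p)$ is of order $(1-p)^\gamma$ near $1$.
Prelec's function behaves in the same way near $1$, and it has $g(p)/p=\exp(-\ln p-(-\ln p)^\gamma)\to\infty$ as $p\to0$.
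So Lemma~\ref{lem:steep} applies to these three.
In {\sf (3)}, $g''=\gamma(2-12p+12p^2)$ changes sign and $g^{(4)}=24\gamma>0$.
The functions {\sf (1)}--{\sf (3)} are semialgebraic.
\end{proof}

\noindent
The estimates $\gamma=0.61$ and $\gamma=0.69$ from~\cite{TK92} fall under {\sf (1)}.
The valuation {\sf (3)} is expectation plus a non-negative risk term that vanishes only for constant costs.
So the second level is reached within the $(\mathsf{E}+\mathsf{R})$-valuations of~\cite{MM16}, with an arbitrarily small risk coefficient.

\section{Epilogue}
\label{sec:epilogue}

For rank-dependent valuations, the shape of the weighting function separates three regimes.
Convexity guarantees an equilibrium.
Concavity makes existence as hard as solving polynomial equations over the reals.
A change of curvature adds a universal quantifier.
Two parts of the proof may be of use for other valuations:
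\begin{itemize}
\item Restricting the support and simulating chance rest on dominance arguments and on the existence of one game with no equilibrium.
\item Balance equations let a reduction compute exactly with a valuation that it cannot evaluate.
\end{itemize}

The main open problem is Case {\sf (4)} of Theorem~\ref{thm:main}, which contains the cubic inverse-S functions.
There is a structural reason why our reduction stops there.
Let $g''$ be concave, and take two local minima of $\V_i(\cdot,\mathbf{p}_{-i})$ with the same support.
By~\eqref{eq:tails}, the second derivative of $\V_i$ along the segment between them is concave.
It is non-negative at both ends, and hence throughout.
The first derivative vanishes at both ends, so $\V_i$ is constant on the segment.
(For cubic polynomials, this phenomenon was studied by Ahmadi and Zhang~\cite{AZ22}.)
Thus a single support cannot carry several isolated wells, as the polynomials in the real case of Lemma~\ref{lem:normal} may.
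This suggests, but does not prove, that Case {\sf (4)} lies below $\EAR$.

Our reductions concern exact equilibria and use doubly exponentially small probabilities.
What is the complexity of deciding the existence of approximate equilibria?
Finally, expectation plus variance depends on only two statistics of the cost, whereas our constructions use unboundedly many tails.
Is the two-player problem for that valuation, $\NP$-hard by~\cite{MM16}, also $\ER$-hard?

\end{document}
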